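\documentclass[12pt]{article}

\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionp}{Assumption 5$'$}
\newtheorem*{assumptionpp}{Assumption 5$''$}

\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\bar{\mathcal{I}}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Elementary proofs of near-boundary asymptotics\\
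for profile score statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
We give short, self-contained proofs of the four general theorems of
\citet{se2026a} on score statistics with a nuisance parameter near the
boundary, under the original assumptions. The hardest of them approximates the
distribution of the constrained profile score statistic, which need not
converge, uniformly over convex sets. The existing proof uses subsequences, an
almost sure representation and a bound on the Gaussian perimeter of convex
sets. Ours needs none of these. Rounding the score to a lattice turns weak
convergence into convergence in total variation, which survives maps that
change along the sequence, and the rounding error is controlled by enlarging
sets one coordinate at a time. The two chi-squared theorems follow from an
identity for quadratic forms, and the theorem on roots of the nuisance score
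from a single Lipschitz estimate. We also sharpen the accompanying bound on
the coverage error.
\end{abstract}

\section{Introduction} \label{sec:intro}

Variances, mixing weights and zero-inflation probabilities cannot be negative,
and in applications they are often small enough for the constraint to affect
inference. Limits taken at a fixed interior parameter are then a poor guide,
and one needs approximations that hold uniformly on sets reaching the boundary.
\citet{se2026a} obtained such approximations for score statistics in general
parametric models with nuisance parameters. Our purpose is to prove their
theorems more simply.

To describe the results, split $\theta \in \Theta \subseteq \R{d}$ into a part
$\psi \in \R{d_1}$ under test and a nuisance part $\lambda \in \R{d_2}$. The
$n$th model in a sequence has score $S_n = (S_{n\psi}, S_{n\lambda})$ and
information $\I_n(\theta) = \mathrm{cov}_\theta\{S_n(\theta)\}$, partitioned in
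the same way. Put $\beta_n = \I_{n\psi\lambda}\I_{n\lambda\lambda}^{-1}$ and
$\Ib_n = \I_{n\psi\psi} - \beta_n\I_{n\lambda\psi}$. Given a nuisance estimator
$\hat\lambda_n(\psi)$ and $\hat\theta_n = \{\psi, \hat\lambda_n(\psi)\}$, the
profile score statistic and the efficient score statistic \citep{neyman1959}
are
\[
  \hat R_n(\psi) = \Ib_n(\hat\theta_n)^{-1/2}S_{n\psi}(\hat\theta_n), \qquad
  \hat R^{\mathrm{e}}_n(\psi) = \Ib_n(\hat\theta_n)^{-1/2}
  \{S_{n\psi}(\hat\theta_n) - \beta_n(\hat\theta_n)S_{n\lambda}(\hat\theta_n)\}.
\]
The region $C_n(\alpha)$ consists of those $\psi$ for which
$\|\hat R_n(\psi)\|^2$ is at most the $1 - \alpha$ quantile of $\chi^2_{d_1}$,
and $C^{\mathrm{e}}_n(\alpha)$ is formed likewise from $\hat R^{\mathrm{e}}_n$.
One asks whether, for a given $K \subseteq \Theta$ and each
$\alpha \in (0, 1)$,
\begin{equation} \label{eq:coverage}
  \sup_{\theta \in K}\bigl|\pr_\theta\{\psi \in C_n(\alpha)\} - (1 - \alpha)\bigr|
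  \to 0,
\end{equation}
and, when this fails, what the distribution of $\hat R_n$ looks like.

Boundary effects on likelihood inference have been studied since
\citet{chernoff1954}; see \citet{self1987}, \citet{geyer1994} and, for
drifting parameters, \citet{andrews2010}. \citet{bottai2003} and
\citet{ekvall2022} showed that score regions can avoid these effects when the
whole parameter is tested. \citet{se2026a} allow nuisance parameters. Their
Theorems 1 and 2 give \eqref{eq:coverage} for the two regions, their Theorem 3
supplies a suitable root of the nuisance score, and their Theorem 5
approximates the distribution of $\hat R_n$ on convex sets when the estimator
is constrained. \citet{se2026b} apply the theory to linear mixed models. We
know of no other proofs of these theorems.

Uniformity over convex sets is a classical topic. \citet{rao1962} proved that
weak convergence to a fixed absolutely continuous law is uniform over them; see
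also \citet{billingsley1967}, \citet{bhattacharya2010} and
\citet[Section~2.1]{meliot2022}. \citet{kasy2015} gives a Lipschitz mapping
theorem for two sequences of laws, neither of which need converge.
\citet{se2026a} compare their two sequences by an almost sure representation
along subsequences, and they obtain uniformity from the bound of
\citet{raic2019} on the Gaussian perimeter of convex sets, which refines
\citet{ball1993} and \citet{nazarov2003}. Our proofs use none of these results.

We make three simplifications. First, coverage depends on the statistics only
through quadratic forms, so the chi-squared theorems need no perturbation bound
for matrix square roots (Theorem~\ref{thm:chi}). Second, in suitable
coordinates, one Lipschitz estimate gives both the stability of the efficient
score and the existence and uniqueness of the root (Theorem~\ref{thm:roots}).
Third, and this is the main point, the approximation on convex sets follows
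from Scheff\'e's lemma and the fact that a line meets a convex set in an
interval (Theorem~\ref{thm:approx}). No subsequence is extracted and no
coupling is constructed. Proposition~\ref{prop:bound} removes the perimeter
bound from the estimate of the coverage error as well, and
Section~\ref{sec:examples} has two brief illustrations.

Several ingredients come from \citet{se2026a}: the reduction to sequences, the
decomposition of the numerators, the orthogonal matrix in Lemma~\ref{lem:W},
the use of a contraction, the Lipschitz map $f_n$, the trace expansion in
\eqref{eq:amgm} and the conditioning on $Z_\lambda$. We derive each where it is
needed. Partitioning into small continuity sets is a standard device
\citep[proof of Theorem~6.8]{billingsley1999}, and Lemma~\ref{lem:chord} is a
crude form of a known inequality. We claim novelty only for the resulting
argument.

\section{Uniform coverage for profile and efficient scores} \label{sec:general}

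\subsection{Model and notation} \label{sec:model}

The dimensions are fixed, and $\theta_n = (\psi_n, \lambda_n) \in \Theta$ is
the true parameter in the $n$th model. An assumption \emph{holds on $K$} when
every sequence $(\theta_n)$ in $K$ satisfies it. To prove
$\sup_K g_n \to 0$ for functions $g_n : K \to [0, 1]$, it is enough to prove
$g_n(\theta_n) \to 0$ along all such sequences, since $\theta_n$ can be chosen
with $g_n(\theta_n) \geq \sup_K g_n - 1/n$. We therefore work along one
sequence throughout, and write $\hat\lambda_n = \hat\lambda_n(\psi_n)$ and
$\hat\theta_n = (\psi_n, \hat\lambda_n)$.

The estimator may leave $\Lambda(\psi) = \{\lambda : (\psi, \lambda) \in
\Theta\}$ if $S_n$ and $\I_n$ are extended accordingly, with $\I_n$ symmetric.
A quantity that exists only with probability tending to one is given arbitrary
measurable values elsewhere. From now on, $\I_n$, its blocks, $\Ib_n$ and
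$\beta_n$ are evaluated at $\theta_n$ unless an argument is shown. The norm
$\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and
$Z = (Z_\psi, Z_\lambda) \sim \rN_d(0, I_d)$. The assumptions are those of
\citet{se2026a} and keep their numbers.

\begin{assumption} \label{a:info}
For all $n$, $\I_n$ is nonsingular.
\end{assumption}

\begin{assumption} \label{a:clt}
As $n \to \infty$, $\I_n^{-1/2}S_n(\theta_n) \weak Z$.
\end{assumption}

Assumption~\ref{a:info} makes $\I_n$ positive definite, and with it the block
$\I_{n\lambda\lambda}$ and its Schur complement $\Ib_n$. Define
\[
  G_n = \begin{bmatrix} \Ib_n^{-1/2} & -\Ib_n^{-1/2}\beta_n \\
  0 & \I_{n\lambda\lambda}^{-1/2} \end{bmatrix}, \qquad
  \begin{bmatrix} \tilde U_n(\theta) \\ \tilde S_{n\lambda}(\theta) \end{bmatrix}
  = G_nS_n(\theta), \qquad
  \tilde\beta_n = \Ib_n^{-1/2}\beta_n\I_{n\lambda\lambda}^{1/2}.
\]
Thus $\tilde U_n$ and $\tilde S_{n\lambda}$ are the standardized efficient and
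nuisance scores. Their values at the true parameter form the vector
$W_n = (W_{n\psi}, W_{n\lambda}) = G_nS_n(\theta_n)$.

\begin{lemma} \label{lem:W}
If Assumptions~\ref{a:info} and \ref{a:clt} hold, then $O_n = G_n\I_n^{1/2}$ is
orthogonal and $W_n \weak Z$.
\end{lemma}

\begin{proof}
Block multiplication gives $G_n\I_nG_n^\tsp = I_d$. By L\'evy's continuity
theorem \citep[Theorem~5.3]{kallenberg2002}, the characteristic function
$\varphi_n(t)$ of $\I_n^{-1/2}S_n(\theta_n)$ tends to $\exp(-\|t\|^2/2)$
uniformly on bounded sets. That of $W_n$ is $\varphi_n(O_n^\tsp t)$, which has
the same limit because $\|O_n^\tsp t\| = \|t\|$.
\end{proof}

\subsection{Chi-squared limits} \label{sec:limits}

The next two assumptions say that estimating $\lambda$ has little effect on the
efficient information and the efficient score.

\begin{assumption} \label{a:stable}
The matrix $D_n = \Ib_n^{1/2}\Ib_n(\hat\theta_n)^{-1}\Ib_n^{1/2}$ satisfies
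$D_n = I_{d_1} + o_p(1)$.
\end{assumption}

\begin{assumption} \label{a:score}
We have $\tilde U_n(\hat\theta_n) = W_{n\psi} + o_p(1)$.
\end{assumption}

Under Assumption~\ref{a:stable} the symmetric matrix $D_n$, and hence
$\Ib_n(\hat\theta_n)$, is positive definite with probability tending to one. On
that event, let $M_n = \Ib_n(\hat\theta_n)^{-1/2}\Ib_n^{1/2}$, so that
$M_n^\tsp M_n = D_n$. The definitions give $\hat R_n(\psi_n) = M_nV_n$ and
$\hat R^{\mathrm{e}}_n(\psi_n) = M_nV^{\mathrm{e}}_n$, where
\begin{equation} \label{eq:V}
\begin{aligned}
  V_n &= \tilde U_n(\hat\theta_n) + \tilde\beta_n\tilde S_{n\lambda}(\hat\theta_n), \\
  V^{\mathrm{e}}_n &= \tilde U_n(\hat\theta_n)
  - \Ib_n^{-1/2}\{\beta_n(\hat\theta_n) - \beta_n\}S_{n\lambda}(\hat\theta_n).
\end{aligned}
\end{equation}
Each statistic needs one more assumption, on its last term in \eqref{eq:V}.

\begin{assumption} \label{a:root}
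We have $\tilde\beta_n\tilde S_{n\lambda}(\hat\theta_n) = o_p(1)$.
\end{assumption}

\begin{assumptionp}
We have $\Ib_n^{-1/2}\{\beta_n(\hat\theta_n) - \beta_n\}
S_{n\lambda}(\hat\theta_n) = o_p(1)$.
\end{assumptionp}

\begin{theorem}[\citealp{se2026a}, Theorems 1 and 2] \label{thm:chi}
Let Assumptions~\ref{a:info}--\ref{a:score} hold on $K$. Then
\eqref{eq:coverage} is true for $C_n(\alpha)$ if Assumption~\ref{a:root} holds
on $K$, and for $C^{\mathrm{e}}_n(\alpha)$ if Assumption~5\/$'$ does.
\end{theorem}

\begin{proof}
In the first case $V_n = W_{n\psi} + o_p(1)$ by \eqref{eq:V}, so
Lemma~\ref{lem:W}, Assumption~\ref{a:stable} and Slutsky's theorem give
\[
  \|\hat R_n(\psi_n)\|^2 = V_n^\tsp D_nV_n \weak \|Z_\psi\|^2 \sim \chi^2_{d_1}.
\]
The limit has no atoms, so the coverage probability tends to $1 - \alpha$. The
second case is the same with $V^{\mathrm{e}}_n$.
\end{proof}

\subsection{Roots of the nuisance score} \label{sec:roots}

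Any root of $S_{n\lambda}(\psi_n, \cdot)$ satisfies Assumption~\ref{a:root}. To
find one, suppose $S_n(\psi_n, \cdot)$ and $\I_n(\psi_n, \cdot)$ are defined on
a set $\tilde\Lambda_n \supseteq \Lambda(\psi_n)$, with no likelihood required
there. Introduce the local coordinate $u$ by $\lambda(u) = \lambda_n +
\I_{n\lambda\lambda}^{-1/2}u$, and let $\tilde r_n = \inf\{\|u\| : \lambda(u)
\notin \tilde\Lambda_n\}$. We call an estimator $\hat\lambda_n \in
\tilde\Lambda_n$ \emph{local} if
$\I_{n\lambda\lambda}^{1/2}(\hat\lambda_n - \lambda_n) = O_p(1)$.

Let $\J_{n\cdot\lambda} = -\partial S_n/\partial\lambda^\tsp$, let
$\J_{n\lambda\lambda}$ be its last $d_2$ rows, and let $\I_{n\cdot\lambda}$ be
the last $d_2$ columns of $\I_n$. For $0 < M < \tilde r_n$, put
\begin{align*}
  \veps_n(M) &= \sup_{\|u\| \leq M}\bigl\|\I_n^{-1/2}
  [\J_{n\cdot\lambda}\{\psi_n, \lambda(u)\} - \I_{n\cdot\lambda}]
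  \I_{n\lambda\lambda}^{-1/2}\bigr\|, \\
  \delta_n(M) &= \sup_{\|u\| \leq M}\bigl\|\I_n^{-1/2}
  [\I_n\{\psi_n, \lambda(u)\} - \I_n]\I_n^{-1/2}\bigr\|.
\end{align*}

\begin{theorem}[\citealp{se2026a}, Theorem 3] \label{thm:roots}
Let Assumptions~\ref{a:info} and \ref{a:clt} hold, let $S_n(\psi_n, \cdot)$ be
continuously differentiable in the interior of $\tilde\Lambda_n$, and let
$\tilde r_n \to \infty$. If $\veps_n(M) = o_p(1)$ and $\delta_n(M) \to 0$ for
each $M > 0$, then
\begin{enumerate}
  \item[(i)] every local estimator satisfies Assumptions~\ref{a:stable} and
  \ref{a:score};
  \item[(ii)] some local estimator $\hat\lambda_n$ has
  $S_{n\lambda}(\hat\theta_n) = 0$ and $\J_{n\lambda\lambda}(\hat\theta_n)$
  positive definite with probability tending to one, and every local root
  coincides with it with probability tending to one.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:general} has the proof. It works on a single slowly growing
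ball, on which $G_nS_n\{\psi_n, \lambda(u)\}$ equals $W_n - (0, u)$ plus a
remainder with Lipschitz constant $o_p(1)$. The first block of this expansion
gives Assumption~\ref{a:score}, and the second gives part (ii).

\section{Approximating distributions on convex sets} \label{sec:approx}

An estimator confined to $\Lambda(\psi_n)$ may fail to be a root with
nonvanishing probability, and its nuisance score then contributes to $V_n$. To
describe the contribution, let $\Pi_n$ be the nearest-point map onto
$\mathcal{H}_n = \I_{n\lambda\lambda}^{1/2}\{\Lambda(\psi_n) - \lambda_n\}$, a
set that contains the origin.

\begin{assumptionpp}
Each $\Lambda(\psi_n)$ is closed and convex, and
\[
  \tilde\beta_n\tilde S_{n\lambda}(\hat\theta_n)
  = \tilde\beta_n\{W_{n\lambda} - \Pi_n(W_{n\lambda})\} + o_p(1).
\]
\end{assumptionpp}

\begin{assumption} \label{a:bdd}
We have $\limsup_n \|\tilde\beta_n\| < \infty$.
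\end{assumption}

The approximating variable is
\[
  R^\ast_n = f_n(Z), \qquad
  f_n(z) = z_\psi + \tilde\beta_n\{z_\lambda - \Pi_n(z_\lambda)\},
\]
written $R^\ast_n(\theta)$ when the true parameter is $\theta$. Neither
$\tilde\beta_n$ nor $\mathcal{H}_n$ is assumed to converge.

We need one geometric fact. Let $\mathcal{A}$ be the class of convex subsets of
$\R{d_1}$ together with their complements, let $\gamma$ be the law of $Z_\psi$,
and put $A^\veps = A + [-\veps, \veps]^{d_1}$. Convex sets are Lebesgue
measurable \citep{lang1986}, so $\gamma$ is defined on $\mathcal{A}$.

\begin{lemma} \label{lem:chord}
If $A \in \mathcal{A}$ and $\veps > 0$, then $A^\veps \in \mathcal{A}$ and
$\gamma(A^\veps) \leq \gamma(A) + d_1\veps$.
\end{lemma}

\begin{proof}
Let $A' = A + \{te_j : |t| \leq \veps\}$, where $e_j$ is the $j$th coordinate
vector. If $A$ is convex, so is $A'$. If $A^c$ is convex, so is $(A')^c =
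\bigcap_{|t| \leq \veps}(A^c + te_j)$. Hence $A' \in \mathcal{A}$. On any line
parallel to $e_j$, the set $A$ is an interval or the complement of one, so
$A' \setminus A$ is covered there by two intervals of length $\veps$. The
standard normal density on the line is below $1/2$, so Fubini's theorem gives
$\gamma(A' \setminus A) \leq \veps$. Applying this for $j = 1, \dots, d_1$ in
turn leads from $A$ to $A^\veps$.
\end{proof}

The factor $d_1$ is far from optimal, which is harmless in fixed dimension.
Since $\mathcal{A}$ is closed under complements, a one-sided comparison on
$\mathcal{A}$ will be enough.

\begin{theorem}[\citealp{se2026a}, Theorem 5] \label{thm:approx}
Let Assumptions~\ref{a:info}--\ref{a:score}, 5\/$''$ and \ref{a:bdd} hold on
$K$. Then, with $C$ ranging over the convex Borel subsets of $\R{d_1}$,
\[
  \sup_{\theta \in K}\ \sup_C\ \bigl|\pr_\theta\{\hat R_n(\psi) \in C\}
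  - \pr\{R^\ast_n(\theta) \in C\}\bigr| \to 0 .
\]
\end{theorem}

\begin{proof}
We first show that $\hat R_n = \hat R_n(\psi_n)$ is close to $f_n(W_n)$.
Projection onto a closed convex set is $1$-Lipschitz and $\Pi_n(0) = 0$, so
$f_n(0) = 0$ and $f_n$ is $L$-Lipschitz with $L = 1 +
2\sup_n\|\tilde\beta_n\| < \infty$. By \eqref{eq:V} and
Assumptions~\ref{a:score} and 5$''$, $V_n = f_n(W_n) + o_p(1) = O_p(1)$. The
matrix $M_n$ is similar to the positive definite matrix
$\Ib_n^{1/4}\Ib_n(\hat\theta_n)^{-1/2}\Ib_n^{1/4}$, so its eigenvalues are
positive, and their product is $(\det D_n)^{1/2}$. The inequality of arithmetic
and geometric means and Assumption~\ref{a:stable} give, in the Frobenius norm,
\begin{equation} \label{eq:amgm}
  \|M_n - I_{d_1}\|_F^2 = \tr D_n - 2\tr M_n + d_1
  \leq \tr D_n - 2d_1(\det D_n)^{1/(2d_1)} + d_1 = o_p(1).
\end{equation}
Thus $\hat R_n = M_nV_n = f_n(W_n) + o_p(1)$. Fix $\veps > 0$, and let
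$p_n = \pr\{\|\hat R_n - f_n(W_n)\| > \veps\} \to 0$.

Now let $[z]$ be $z$ with every coordinate rounded down to a multiple of
$\veps/(Ld^{1/2})$, so that $\|f_n([z]) - f_n(z)\| \leq \veps$ for all $n$ and
$z$. Each lattice cell has a boundary of measure zero, so Lemma~\ref{lem:W}
gives $\pr([W_n] = x) \to \pr([Z] = x)$ at each lattice point $x$. Pointwise
convergence of probability mass functions implies convergence in $\ell^1$
\citep{scheffe1947}, and hence
\[
  \Delta_n = \sum_x \bigl|\pr([W_n] = x) - \pr([Z] = x)\bigr| \to 0 .
\]
For every Borel set $A \in \mathcal{A}$,
\begin{align*}
  \pr(\hat R_n \in A)
  &\leq \pr\{f_n([W_n]) \in A^{2\veps}\} + p_n \\
  &\leq \pr\{f_n([Z]) \in A^{2\veps}\} + p_n + \Delta_n \\
  &\leq \pr(R^\ast_n \in A^{3\veps}) + p_n + \Delta_n \\
  &\leq \pr(R^\ast_n \in A) + 3d_1\veps + p_n + \Delta_n .
\end{align*}
The last line is Lemma~\ref{lem:chord} applied given $Z_\lambda$, when
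$R^\ast_n$ is a translate of $Z_\psi$. Taking $A = C$ and $A = C^c$ bounds
$|\pr(\hat R_n \in C) - \pr(R^\ast_n \in C)|$ by $3d_1\veps + p_n + \Delta_n$,
which does not depend on $C$. Let $n \to \infty$ and then $\veps \to 0$.
\end{proof}

The same proof with $f_n(z) = z_\psi$ applies to both cases of
Theorem~\ref{thm:chi}, and Assumption~\ref{a:bdd} is then not needed. It shows
that the statistics themselves are asymptotically standard normal, uniformly
over $K$ and over convex sets.

\citet[Proposition 6]{se2026a} also use the Gaussian perimeter to compare
$R^\ast_n$ with $Z_\psi$ on convex sets, with the constant $(2/\pi)^{1/2} +
0.59(d_1^{1/4} - 1)$. That comparison does not need convexity. The following
version holds for all Borel sets, and its constant is free of the dimension and
at most half as large. Let $r_n = \inf\{\|u\| : u \notin \mathcal{H}_n\}$.

\begin{proposition} \label{prop:bound}
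Under Assumption~\ref{a:info}, and for closed convex $\Lambda(\psi_n)$, every
Borel set $B \subseteq \R{d_1}$ satisfies
\[
  |\pr(R^\ast_n \in B) - \pr(Z_\psi \in B)|
  \leq \frac{\|\tilde\beta_n\|}{(2\pi)^{1/2}}\,\E\|Z_\lambda - \Pi_n(Z_\lambda)\|
  \leq \frac{\|\tilde\beta_n\|}{(2\pi)^{1/2}}\,\E\max(\|Z_\lambda\| - r_n, 0).
\]
\end{proposition}

The short proof is in Appendix~\ref{app:approx}.

\section{Examples} \label{sec:examples}

\citet[Section 4]{se2026a} check the assumptions of Theorem~\ref{thm:approx} on
compact sets in the two models below. We use their calculations here for
illustration only.

\subsection{Zero-inflated Poisson model}

Here $\psi$ is the Poisson mean and $\lambda$ the probability of an extra zero.
The data are counts, so $\hat R_n$ is discrete, whereas $R^\ast_n$ has a
density. Their total variation distance is therefore one for every $n$. Unlike
Proposition~\ref{prop:bound}, Theorem~\ref{thm:approx} cannot be extended to
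all Borel sets, and the convergence in total variation used in its proof
appears only after rounding.

\subsection{One-way random effects model}

Take $m$ groups of $k \geq 2$ normal observations, with variance $\psi$ within
groups and $\lambda$ between them. For the restricted likelihood,
$|\tilde\beta_n| \leq (k - 1)^{-1/2}$ and $\mathcal{H}_n = [-h_n, \infty)$,
where $h_n = k\lambda\{(m - 1)/2\}^{1/2}/(\psi + k\lambda)$. Let $\phi$ and
$\Phi$ be the standard normal density and distribution function. By
Theorem~\ref{thm:approx} and the first inequality in
Proposition~\ref{prop:bound}, the coverage error of $C_n(\alpha)$ with the
constrained maximizer is at most
\[
  \{2\pi(k - 1)\}^{-1/2}\{\phi(h_n) - h_n\Phi(-h_n)\} + o(1)
\]
as $m \to \infty$, uniformly in $\alpha$ and on compact sets. The leading term
is a quarter of that obtained in the same way from
\citet[Proposition 6]{se2026a}. It is about $0.0034$ when $k = 2$ and
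$h_n = 2$.

\begin{thebibliography}{99}

\bibitem[Andrews and Guggenberger(2010)]{andrews2010}
Andrews, D. W. K. and Guggenberger, P. (2010). Asymptotic size and a problem
with subsampling and with the $m$ out of $n$ bootstrap. \emph{Econometric
Theory}, 26:426--468.

\bibitem[Ball(1993)]{ball1993}
Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure.
\emph{Discrete \& Computational Geometry}, 10:411--420.

\bibitem[Bhattacharya and Rao(2010)]{bhattacharya2010}
Bhattacharya, R. N. and Rao, R. R. (2010). \emph{Normal Approximation and
Asymptotic Expansions}. SIAM, Philadelphia.

\bibitem[Billingsley(1999)]{billingsley1999}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}. Wiley, New
York, second edition.

\bibitem[Billingsley and Tops{\o}e(1967)]{billingsley1967}
Billingsley, P. and Tops{\o}e, F. (1967). Uniformity in weak convergence.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete},
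7:1--16.

\bibitem[Bottai(2003)]{bottai2003}
Bottai, M. (2003). Confidence regions when the Fisher information is zero.
\emph{Biometrika}, 90:73--84.

\bibitem[Chernoff(1954)]{chernoff1954}
Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Annals
of Mathematical Statistics}, 25:573--578.

\bibitem[Ekvall and Bottai(2022)]{ekvall2022}
Ekvall, K. O. and Bottai, M. (2022). Confidence regions near singular
information and boundary points with applications to mixed models.
\emph{Annals of Statistics}, 50:1806--1832.

\bibitem[Geyer(1994)]{geyer1994}
Geyer, C. J. (1994). On the asymptotics of constrained $M$-estimation.
\emph{Annals of Statistics}, 22:1993--2010.

\bibitem[Kallenberg(2002)]{kallenberg2002}
Kallenberg, O. (2002). \emph{Foundations of Modern Probability}. Springer, New
York, second edition.

\bibitem[Kasy(2015)]{kasy2015}
Kasy, M. (2015). Uniformity and the delta method. arXiv:1507.05731.

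\bibitem[Lang(1986)]{lang1986}
Lang, R. (1986). A note on the measurability of convex sets. \emph{Archiv der
Mathematik}, 47:90--92.

\bibitem[M\'eliot and Nikeghbali(2022)]{meliot2022}
M\'eliot, P.-L. and Nikeghbali, A. (2022). Gaussian approximations for random
vectors. arXiv:2203.01712.

\bibitem[Nazarov(2003)]{nazarov2003}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R{n}$ with
respect to a Gaussian measure. In \emph{Geometric Aspects of Functional
Analysis}, Lecture Notes in Mathematics 1807, pages 169--187. Springer, Berlin.

\bibitem[Neyman(1959)]{neyman1959}
Neyman, J. (1959). Optimal asymptotic tests of composite statistical
hypotheses. In \emph{Probability and Statistics: The Harald Cram\'er Volume},
pages 213--234. Wiley, New York.

\bibitem[Rai\v{c}(2019)]{raic2019}
Rai\v{c}, M. (2019). A multivariate Berry--Esseen theorem with explicit
constants. \emph{Bernoulli}, 25:2824--2853.

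\bibitem[Rao(1962)]{rao1962}
Rao, R. R. (1962). Relations between weak and uniform convergence of measures
with applications. \emph{Annals of Mathematical Statistics}, 33:659--680.

\bibitem[Scheff\'e(1947)]{scheffe1947}
Scheff\'e, H. (1947). A useful convergence theorem for probability
distributions. \emph{Annals of Mathematical Statistics}, 18:434--438.

\bibitem[Self and Liang(1987)]{self1987}
Self, S. G. and Liang, K.-Y. (1987). Asymptotic properties of maximum
likelihood estimators and likelihood ratio tests under nonstandard conditions.
\emph{Journal of the American Statistical Association}, 82:605--610.

\bibitem[Shedden and Ekvall(2026a)]{se2026a}
Shedden, M. and Ekvall, K. O. (2026a). Near-boundary asymptotics for profile
score statistics. arXiv:2610.33912.

\bibitem[Shedden and Ekvall(2026b)]{se2026b}
Shedden, M. and Ekvall, K. O. (2026b). Score-based confidence intervals for
variance-covariance parameters in linear mixed models. arXiv:2610.04181.

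\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Proofs}

\subsection{Proofs for Section \ref{sec:general}} \label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
For each integer $j \geq 1$, all large $n$ satisfy $j < \tilde r_n$,
$\delta_n(j) \leq 1/j$ and $\pr\{\veps_n(j) > 1/j\} \leq 1/j$. So there are
radii $\rho_n \to \infty$, eventually below $\tilde r_n$, with $\veps_n =
\veps_n(\rho_n) = o_p(1)$ and $\delta_n = \delta_n(\rho_n) \to 0$. On the ball
$B_n = \{u : \|u\| \leq \rho_n\}$, define $\xi_n = (\xi_{n\psi},
\xi_{n\lambda})$ by
\begin{equation} \label{eq:expansion}
  G_nS_n\{\psi_n, \lambda(u)\} = W_n - (0, u) + \xi_n(u).
\end{equation}
Since $G_n\I_{n\cdot\lambda}\I_{n\lambda\lambda}^{-1/2} = [0, I_{d_2}]^\tsp$
and $G_n = O_n\I_n^{-1/2}$,
\[
  \partial\xi_n(u)/\partial u^\tsp = -O_n\I_n^{-1/2}
  [\J_{n\cdot\lambda}\{\psi_n, \lambda(u)\} - \I_{n\cdot\lambda}]
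  \I_{n\lambda\lambda}^{-1/2},
\]
which has norm at most $\veps_n$. Thus $\xi_n$ is $\veps_n$-Lipschitz on $B_n$,
and $\xi_n(0) = 0$.

(i) A local estimator is $\lambda(\hat u_n)$ with $\hat u_n = O_p(1)$, so
$\hat u_n \in B_n$ with probability tending to one. On that event, the first
block of \eqref{eq:expansion} gives $\|\tilde U_n(\hat\theta_n) - W_{n\psi}\|
\leq \veps_n\|\hat u_n\| = o_p(1)$, which is Assumption~\ref{a:score}. Also
$(1 - \delta_n)\I_n \preceq \I_n(\hat\theta_n) \preceq (1 + \delta_n)\I_n$ in
the positive semidefinite order. Once $\delta_n < 1$, inverting and taking
leading $d_1 \times d_1$ blocks gives
\[
  (1 + \delta_n)^{-1}\Ib_n^{-1} \preceq \Ib_n(\hat\theta_n)^{-1}
  \preceq (1 - \delta_n)^{-1}\Ib_n^{-1},
\]
which implies Assumption~\ref{a:stable}.

(ii) By the second block of \eqref{eq:expansion}, $\lambda(u)$ is a root, for
$u \in B_n$, exactly when $u = W_{n\lambda} + \xi_{n\lambda}(u)$. The event
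$\{\veps_n \leq 1/2,\ \|W_{n\lambda}\| \leq \rho_n/2\}$ has probability tending
to one, and on it the right side is a contraction of $B_n$ into itself. By
Banach's theorem there is a unique fixed point $\hat u_n \in B_n$, and
$\|\hat u_n\| \leq 2\|W_{n\lambda}\| = O_p(1)$. Take $\hat\lambda_n =
\lambda(\hat u_n)$ on this event and $\hat\lambda_n = \lambda_n$ off it. Any
local root has its coordinate in $B_n$ with probability tending to one, which
gives uniqueness. Finally, on the same event, the second block of the
derivative shows that $\|I_{d_2} - \I_{n\lambda\lambda}^{-1/2}
\J_{n\lambda\lambda}(\hat\theta_n)\I_{n\lambda\lambda}^{-1/2}\| \leq 1/2$, so
$x^\tsp\J_{n\lambda\lambda}(\hat\theta_n)x > 0$ for all $x \neq 0$.
\end{proof}

\subsection{Proofs for Section \ref{sec:approx}} \label{app:approx}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
The density of $Z_\psi + w$ exceeds that of $Z_\psi$ exactly on
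$\{x : w^\tsp x > \|w\|^2/2\}$. The two laws therefore differ on any Borel set
by at most $\Phi(\|w\|/2) - \Phi(-\|w\|/2) \leq (2\pi)^{-1/2}\|w\|$.
Conditioning on $Z_\lambda$ and taking $w = \tilde\beta_n\{Z_\lambda -
\Pi_n(Z_\lambda)\}$ gives the first inequality. The second holds because
$\mathcal{H}_n$ contains every $u$ with $\|u\| \leq r_n$.
\end{proof}

\end{document}
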